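\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Mat}{\F^{n\times n}}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\title{Worst-Case to Average-Case Reductions\\ for Matrix Multiplication via Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asadi, Golovnev, Gur, and Shinkar that a matrix multiplication algorithm which is correct on an $\alpha$-fraction of its inputs can be made correct on every input. Our reduction adds a random mask to each factor and rotates the masks until it has collected four correct products. The analysis rests on one observation: marked points cut a cycle into disjoint arcs.

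The proof uses no additive combinatorics, Fourier analysis, samplers, or expanders. It works over every finite ring, and its overhead $O(1/\alpha)$ matches the best known bound.
\end{abstract}

\section{Introduction}

A worst-case to average-case reduction starts from an algorithm that is right on some inputs and builds one that is right, with high probability, on each input. We study this task for matrix multiplication. An algorithm $\ALG$ runs in time $T(n)$ and multiplies two uniformly random $n\times n$ matrices correctly with probability $\alpha$, which may be $1\%$ or may tend to zero. We want to multiply two \emph{given} matrices in time not much larger than $T(n)$.

\paragraph{Background and context.}
For $\alpha$ close to $1$, four calls to $\ALG$ suffice, as shown by Blum, Luby, and Rubinfeld~\cite{BLR93}. Asadi, Golovnev, Gur, and Shinkar~\cite[Theorem~1]{AGGS22} handled every $\alpha>0$ over a prime field $\F$. For error probability $\delta$, their running time is, up to a constant factor,
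\begin{equation}\label{eq:aggs}
  \frac{\exp(O(\log^5(1/\alpha)))}{\delta}\cdot T(n)\quad\text{if } |\F|\le 2/\alpha,
  \qquad\qquad
  \frac{1}{\delta\alpha^4}\cdot T(n)\quad\text{if } |\F|\ge 2/\alpha .
\end{equation}
Large fields are treated by interpolation, and small fields by a probabilistic form of Sanders' quasi-polynomial Bogolyubov--Ruzsa lemma.

Two simpler proofs followed, both valid over finite rings. Hirahara and Shimizu~\cite{HS23} cut the matrices into blocks and plant the blocks in random instances. Using the sampling property of the direct product, they obtain overhead $\widetilde O(1/\alpha)$. Couteau, Melissaris, and Sajith~\cite[Theorem~5.1]{CMS26}, whose work is the closest to ours, obtain overhead $O(1/\alpha)$ from a random walk with rank-one steps. They bound its spectral gap by Fourier analysis, and then apply a hitting bound for expander walks. Both proofs first raise the success rate close to $1$ and then invoke the classical self-correction. A related line of work, which we do not pursue, allows errors within the output matrix~\cite{GSS24,HS25,SS25,CMS26}.

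\subsection{Our contribution}

We prove the following theorem by a counting argument.

\begin{mtheorem}\label{thm:main}
Let $\F$ be a finite field, or any finite ring with identity, and let $\alpha=\alpha(n)\in(0,1]$. Let $\ALG$ be a possibly randomized algorithm with running time $T(n)$ such that
\[
  \Pr[\ALG(X,Y)=XY]\ge\alpha
\]
for independent uniform $X,Y\in\Mat$. Then there is a randomized algorithm $\ALG'$ which, given any $A,B\in\Mat$ and $\delta\in(0,1)$, returns $AB$ with probability at least $1-\delta$ and runs in time
\[
  O\!\left(\frac{\log(2/\delta)}{\alpha}\cdot T(n)\right).
\]
\end{mtheorem}

This implies both bounds in~\eqref{eq:aggs}, since $\log(2/\delta)=O(1/\delta)$ and $1/\alpha$ is at most both $\alpha^{-4}$ and $\exp(1+\ln^5(1/\alpha))$. Our conventions are those used in~\cite{AGGS22}. The reduction knows $\alpha$, an arithmetic operation or a uniform sample in $\F$ has unit cost, and $T(n)\ge n^2$, the size of the output.

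The bound in Theorem~\ref{thm:main} is that of~\cite{CMS26}; our contribution is the proof. The earlier proofs for small fields need a structure theorem or a mixing estimate in order to \emph{reach} the inputs on which $\ALG$ is correct. Our reduction may start at any such input, so it finds one by sampling. Afterwards it only has to \emph{return} to the set of such inputs, and every permutation does that quickly on average. The proof thus consists of two lemmas of a few lines each, together with Freivalds' test.

\paragraph{Sources of the ideas.}
The four masked products come from~\cite{BLR93}, and the verification from~\cite{Fre77}. Computing a small part of the product directly is an idea used in~\cite{AGGS22}. Stopping the verification at the first failed test, which saves a logarithmic factor, appears in~\cite{CMS26}. Gola, Shinkar, and Singh~\cite{GSS24} also use cyclic rotations; they rotate the whole masked input in order to move the erroneous entries around. Lemma~\ref{lem:return} is the finite case of Kac's recurrence argument~\cite{Kac47}. Collecting accepted answers one after another resembles rewinding in knowledge extractors (see, e.g.,~\cite{ACK21}), and Lemma~\ref{lem:decode} resembles ZigZag decoding~\cite{GK08}. The step we believe to be new is to rotate the mask while holding the input still, which makes recurrence sufficient for self-correction.

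\subsection{Open problems}

The paper~\cite{AGGS22} also contains three separate theorems about data structures, which we do not reprove. One concerns online matrix-vector multiplication. There the second factor is a single column, so rotating its columns achieves nothing. Is there a proof by recurrence for that problem too?

\section{Technical overview}

\subsection{The challenge: a fixed shift may always fail}

The classical reduction picks uniform masks $R,S$ and uses the identity $AY=(A+R)Y-RY$ for $Y=B+S$ and for $Y=S$. A further subtraction gives $AB$. This needs $\ALG$ to be correct on two left factors that differ by exactly $A$, and no such pair need exist. An example from~\cite{AGGS22} is an algorithm over $\F_2$ that works only when the top left entry of its left factor is $0$, while that entry of $A$ is $1$.

\subsection{Local correction via rotating the mask}

We compare $(A+R)Y$ with $(A+R')Y$ instead, where $R'$ is $R$ with its rows rotated by $t$ places. Each row of the mask is now used twice, on two rows of $A$ that lie $t$ apart. Cancelling it gives the difference of the corresponding rows of $AY$. So we compute $t$ rows of $AY$ directly and get the others by additions.

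Any offset $t$ will do. We therefore sample until $\ALG$ is correct, and then rotate the mask, one place at a time, until $\ALG$ is correct again. This takes at most $1/\alpha$ steps on average, and it ends at an input that is again uniform among the correct ones. In the example above, we simply wait for the next row of the mask that begins with $1$.

Three such walks give the four products that we need:
\[
  (R,S)\ \xrightarrow{\ \text{rotate rows}\ }\ (R',S)\ \xrightarrow{\ \text{rotate columns}\ }\ (R',S')\ \xrightarrow{\ \text{rotate rows}\ }\ (R'',S').
\]
The first two products yield $A(B+S)$, the last two yield $A(B+S')$, and these yield $AB$.

\section{Recurrence toolbox}

\subsection{Return lemma}

Let $\pi$ be a permutation of a finite set $\Omega$, and let $G\subseteq\Omega$ be nonempty. The \emph{walk} from $g\in G$ visits $\pi(g),\pi^2(g),\dots$ and stops at the first of these points that lies in $G$. The start does not count as a visit.

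\begin{lemma}[Return lemma]\label{lem:return}
If $g$ is uniform in $G$, then the walk from $g$ ends at a uniform point of $G$, and it visits each point of $\Omega$ at most $1/|G|$ times in expectation.
\end{lemma}

\begin{proof}
Take the cycles of $\pi$ that meet $G$, and cut them just after every point of $G$. This gives $|G|$ disjoint arcs, and the walk traverses a uniformly random one of them. Each point of $G$ is the end of exactly one arc, and each point of $\Omega$ lies on at most one arc.
\end{proof}

\subsection{Local correction lemma}

Let $P$ and $Q$ be the $n\times n$ permutation matrices such that $PM$ is $M$ with its rows rotated one place down, and $MQ$ is $M$ with its columns rotated one place to the right.

\begin{lemma}[Removing a rotated mask]\label{lem:decode}
Let $A,B,R,S,Y\in\Mat$ and $1\le t\le n$. In time $O(tn^2)$ one can compute
\begin{enumerate}
  \item[(a)] $AY$, given $A$, $Y$, $t$, and the products $(A+R)Y$ and $(A+P^tR)Y$;
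  \item[(b)] $AB$, given $A$, $B$, $t$, and the products $A(B+S)$ and $A(B+SQ^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), call the two products $Z$ and $Z'$, and let subscripts denote rows. For $1\le i\le n-t$ we have $Z_i=(AY)_i+R_iY$ and $Z'_{i+t}=(AY)_{i+t}+R_iY$. Hence
\[
  (AY)_{i+t}=(AY)_i+Z'_{i+t}-Z_i .
\]
Compute the first $t$ rows of $AY$ directly, in time $O(n^2)$ each, and the remaining rows by this formula, in time $O(n)$ each. Part (b) is the same argument with columns in place of rows.
\end{proof}

\section{Worst-case to average-case reduction for matrix multiplication}

To recognize correct answers we use the standard test.

\begin{lemma}[Freivalds~\cite{Fre77}]\label{lem:freivalds}
Let $X,Y,Z\in\Mat$ with $Z\ne XY$, and let $v\in\{0,1\}^n$ be uniform. Then the test $Zv=X(Yv)$, which takes time $O(n^2)$, passes with probability at most $1/2$.
\end{lemma}

\begin{proof}
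Some column $j$ of $Z-XY$ is nonzero, and flipping the $j$th bit of $v$ changes $(Z-XY)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $A$ and $B$. We may assume $\alpha>1/n$, as otherwise schoolbook multiplication is fast enough. Put $k=\lceil\log_2(32/\alpha)\rceil$, so that $k\le 7/\alpha<7n$.

A \emph{state} is a tuple $\omega=(R,S,\rho,v_1,\dots,v_k)$, where $R,S\in\Mat$, $\rho$ is a random tape for $\ALG$, and $v_1,\dots,v_k\in\{0,1\}^n$. Let $\Omega$ be the finite set of all states. A uniform state can be sampled in time $O(T(n))$. To \emph{probe} $\omega$, compute
\[
  Z(\omega)=\ALG(A+R,\,B+S)\qquad\text{using the tape }\rho ,
\]
and check this answer by Freivalds' test with $v_1,\dots,v_k$ in turn, stopping at the first failure. The state is \emph{accepted} if all $k$ tests pass, and it is \emph{correct} if $Z(\omega)=(A+R)(B+S)$. Both properties are determined by $\omega$.

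Let $G$ be the set of accepted states. For a uniform state the pair $(A+R,B+S)$ is uniform, and every correct state is accepted. Therefore $|G|\ge\alpha|\Omega|$.

\begin{tcolorbox}[title={Algorithm 1: Matrix multiplication by rotating the masks}]
\textbf{Input:} $\ALG$, $A,B\in\Mat$

\textbf{Output:} $AB$
\begin{enumerate}
  \item Probe independent uniform states until one is accepted. Call it $\omega_0$.
  \item Repeatedly replace $R$ by $PR$ and probe, until the state is accepted. Call it $\omega_1$.
  \item Repeatedly replace $S$ by $SQ$ and probe, until the state is accepted. Call it $\omega_2$.
  \item Repeatedly replace $R$ by $PR$ and probe, until the state is accepted. Call it $\omega_3$.
  \item Apply Lemma~\ref{lem:decode}(a) to $Z(\omega_0),Z(\omega_1)$, and again to $Z(\omega_2),Z(\omega_3)$. Apply Lemma~\ref{lem:decode}(b) to the two results, and return its output.
\end{enumerate}
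\end{tcolorbox}

Each of Steps 2--4 continues from the state where the previous step ended, and changes only the indicated mask. It is thus a walk, in the sense of Lemma~\ref{lem:return}, along a fixed permutation of $\Omega$. Let $t_1,t_2,t_3$ be the lengths of the three walks. They lie between $1$ and $n$, because $P^n=Q^n=I$.

\begin{claim}\label{clm:visits}
For every $f\colon\Omega\to[0,\infty)$, the expected sum of $f$ over all probes made by Algorithm~1 is at most $\frac4\alpha\cdot\E_{\omega\in\Omega}[f(\omega)]$.
\end{claim}

\begin{proof}
Step 1 takes $|\Omega|/|G|$ uniform samples in expectation, so it probes each state $1/|G|$ times in expectation. It ends at a uniform point of $G$. By Lemma~\ref{lem:return}, each of the three walks in turn ends at a uniform point of $G$, and probes each state at most $1/|G|$ times in expectation. In total, each state is probed at most $4/|G|\le 4/(\alpha|\Omega|)$ times in expectation. Multiply by $f(\omega)$ and sum over~$\omega$.
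\end{proof}

\paragraph{Correctness:}
By Lemma~\ref{lem:freivalds}, at most a $2^{-k}\le\alpha/32$ fraction of all states are accepted but incorrect. Apply Claim~\ref{clm:visits} to the indicator of these states. It shows that with probability at least $7/8$ none of them is probed, in which case $\omega_0,\dots,\omega_3$ are all correct. Let $R,S$ be the masks of $\omega_0$, and put $R'=P^{t_1}R$. Then
\begin{align*}
  Z(\omega_0)&=(A+R)(B+S), & Z(\omega_1)&=(A+P^{t_1}R)(B+S),\\
  Z(\omega_2)&=(A+R')(B+SQ^{t_2}), & Z(\omega_3)&=(A+P^{t_3}R')(B+SQ^{t_2}).
\end{align*}
Step 5 obtains $A(B+S)$ from the first line, $A(B+SQ^{t_2})$ from the second, and $AB$ from these two.

\paragraph{Running time:}
Let $N$ be the number of probes plus the number of Freivalds tests. Step 5 takes time $O((t_1+t_2+t_3)n^2)=O(Nn^2)$, so the whole algorithm takes time $O(N\cdot T(n))$.

By Claim~\ref{clm:visits} with $f=1$, the expected number of probes is at most $4/\alpha$. Exactly four probes are accepted, and they use $4k$ tests. To count the other tests, let $f(\omega)$ be the number of tests run on $\omega$ if $\omega$ is rejected, and $0$ otherwise. Only incorrect answers are rejected, and an incorrect answer reaches the $j$th test with probability at most $2^{1-j}$. Hence $\E_{\omega\in\Omega}[f(\omega)]\le2$, and the claim gives
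\[
  \E[N]\le \frac4\alpha+4k+\frac8\alpha\le\frac{40}\alpha .
\]

Abort the algorithm as soon as the count $N$ exceeds $320/\alpha$. By Markov's inequality this happens with probability at most $1/8$. The resulting algorithm always runs in time $O(T(n)/\alpha)$, and it returns $AB$ with probability at least $3/4$.

Finally, $\ALG'$ makes $r=\lceil 8\ln(1/\delta)\rceil$ independent runs and returns the majority answer, which can be found with $O(r)$ comparisons of matrices~\cite{BM91}. By Hoeffding's inequality, it errs with probability at most $e^{-r/8}\le\delta$.
\end{proof}

\end{document}
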